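\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Rep}{\operatorname{Rep}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\Sem}{\operatorname{Sem}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
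\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\br}{\mathrm{br}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}
\title[Braided categories of cube-free dimension]{On braided fusion categories of cube-free dimension and an arithmetic criterion for tensor reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 16T05}
\keywords{Braided fusion category, cube-free dimension, square-free dimension, solvability, congruence representation, block}
\begin{document}

\begin{abstract}
We study the integers \(N\) for which every braided fusion category of
Frobenius--Perron dimension \(N\) is, up to a semion factor, tensor
equivalent to the representation category of a finite group. We give an
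arithmetic condition that is necessary for all \(N\). It is sufficient
when \(N\) is cube-free, when at most two primes are repeated in \(N\),
and for weakly group-theoretical categories of any dimension. This
extends the theorem of Burciu and Dong, which allows one repeated prime.
The cube-free case rests on a solvability theorem for all nondegenerate
braided fusion categories of cube-free integer dimension, proved by a
block theory for the congruence representation. It follows that fusion
categories of square-free dimension are solvable, and that semisimple
Hopf algebras of square-free dimension are group-theoretical.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

A prime \(p\) is \emph{repeated} in a positive integer \(N\) if
\(p^2\mid N\). We call \(N\) \emph{admissible} if the following hold
for all primes \(p\) and \(q\).
\begin{enumerate}[label=\textup{(A\arabic*)}]
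\item \(4\nmid N\) and \(p^5\nmid N\).
\item If \(p\) and \(q\) are repeated in \(N\), then \(q\nmid p^2-1\).
\item If \(p^4\mid N\) and \(q\) is repeated in \(N\), then \(q\nmid p^2+1\).
\end{enumerate}
We ask which dimensions force a braided fusion category to have the
tensor structure of a category of group representations. Admissibility
is the proposed answer.

All categories are over \(\CC\), and dimension means Frobenius--Perron
dimension. The symbols \(\simeq_\otimes\) and \(\simeq_{\br}\) denote
tensor equivalence and braided equivalence. The M\"uger center of \(\C\)
is \(\mathcal Z_2(\C)\), and \(\Sem_\pm\) are the two nondegenerate
pointed braided categories of dimension two. We call a braided fusion
category \(\C\) \emph{reconstructible} if \(\C\simeq_\otimes\Rep(K)\)
for a finite group \(K\), or if \(\C\simeq_{\br}\Sem_\pm\boxtimes\D\)
with \(\D\simeq_\otimes\Rep(H)\) for a finite group \(H\).

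Burciu and Dong proved that every braided fusion category of dimension
\(p^nd\) is reconstructible when \(p\) is an odd prime, \(n\le4\), and
\(d\) is square-free and prime to \(p\). They also showed that this
fails in dimension \(p^5\) \cite[Theorems~1.1 and~4.4]{BD}. Their
dimensions are exactly the admissible integers with at most one
repeated prime. Our main theorem allows any number of repeated primes.

\begin{theorem}\label{thm-main}
Let \(N\) be a positive integer.
\begin{enumerate}
\item If \(N\) is not admissible, then some solvable nondegenerate
braided fusion category of dimension \(N\) is not reconstructible.
\item Let \(N\) be admissible and let \(\C\) be a braided fusion
category of dimension \(N\). Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(N\) is cube-free;
\item at most two primes are repeated in \(N\);
\item \(\C\) is weakly group-theoretical.
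\end{enumerate}
Then \(\C\) is reconstructible. More precisely, if \(N\) is odd or
\(\mathcal Z_2(\C)\) has even dimension, then
\(\C\simeq_\otimes\Rep(K)\) with \(|K|=N\). Otherwise
\(\C\simeq_{\br}\Sem_\pm\boxtimes\D\) with
\(\D\simeq_\otimes\Rep(H)\) and \(|H|=N/2\), and \(\C\) has no fiber
functor.
\end{enumerate}
\end{theorem}

Thus the question is settled for all cube-free \(N\), for all \(N\)
with at most two repeated primes, and for all \(N\) within the weakly
group-theoretical class. We do not know whether the hypotheses
(a)--(c) can be dropped. The first dimension left open is
\(5^3\cdot7^2\cdot17^2=1770125\); see Section~\ref{subsec-remaining}.

The difficulty lies in case (a). Etingof, Nikshych and Ostrik proved
that fusion categories of dimension \(p^aq^b\) are solvable, and that
integral fusion categories of dimension \(pqr\), for three distinct
primes, are group-theoretical \cite{ENO}. Natale proved weak
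group-theoreticality for nondegenerate braided categories whose
dimension has at most two repeated primes, and for those of odd
dimension below \(33075\) \cite{Na14}. See also the dimension theorem
of Dong quoted in \cite[Section~1]{BD}. The next theorem puts no bound
on the number of repeated primes and does not assume admissibility.

\begin{theorem}\label{thm-solvable}
Every nondegenerate braided fusion category whose dimension is a
cube-free integer is solvable.
\end{theorem}

Applied to Drinfeld centers, it extends the \(pqr\) theorem to any
number of primes. No braiding is assumed in the following statement.

\begin{corollary}\label{cor-squarefree}
Every fusion category whose dimension is a square-free integer is
solvable. If it is integral, then it is group-theoretical. In
particular, every semisimple Hopf algebra of square-free dimension is
group-theoretical.
\end{corollary}

Groups of square-free order are solvable by Burnside's transfer
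theorem. A modular category has no Sylow subgroups to transfer into, so
we work with the primary factors of its representation of
\(\SL_2(\Z/n)\). Several ideas are borrowed from character theory. The
block structure is modeled on Brauer's theory of defect one
\cite{Bra}, the averaging over Galois conjugates is Burnside's, and the
final parity and counting argument adapts Suzuki's proof for CA-groups
of odd order \cite{Suz}. The passage from a pointed central
de-equivariantization to a finite group is taken from \cite{BD}.

Section~\ref{sec-prelim} collects the tools and removes the prime two
from the central de-equivariantization. Section~\ref{sec-blocks}
develops the blocks of the congruence representation, and
Section~\ref{sec-solvable} proves Theorem~\ref{thm-solvable}. In
Section~\ref{sec-tensor} we prove Theorem~\ref{thm-main} and
Corollary~\ref{cor-squarefree}, and describe the remaining dimensions.

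\section{Preliminaries and reduction to odd dimension}\label{sec-prelim}

\subsection{Dimensions, characters, and cores}\label{subsec-cores}

Our general reference is \cite{EGNO}. A nondegenerate braided fusion
category \(\C\) of integer dimension \(N\) is modular for its positive
spherical structure. Write \(d_X\) and \(\theta_X\) for the dimension
and twist of a simple object, and \(S\) for the unnormalized
\(S\)-matrix. The maps \(\chi_Z(X)=S_{XZ}/d_Z\) are the characters of
the Grothendieck ring. Their values are cyclotomic integers, and Galois
conjugation permutes them without changing \(d_Z\). We have
\(d_Z^2\mid N\) and
\begin{equation}\label{eq-hom}
 \dim\Hom(\one,V)=\frac1N\sum_{Z\in\Irr(\C)}d_Z^2\,\chi_Z(V).
\end{equation}

A braided fusion category whose dimension is an integer not divisible
by four is integral \cite[Corollary~3.2]{DN}. The weakly
group-theoretical and the solvable classes are closed under Deligne
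products, subcategories, and quotients. The solvable class is also
closed under extensions and equivariantizations by solvable groups
\cite[Propositions~4.1 and~4.5]{ENO}.

Let \(\Rep(H)\) be a Tannakian subcategory of a nondegenerate category
\(\C\). Then \(\C=(\C_H)^H\), and \(\C_H\) is faithfully \(H\)-graded.
Its neutral component \(\C_H^0\) is nondegenerate of dimension
\(N/|H|^2\), and \((\C_H^0)^H\) is the centralizer of \(\Rep(H)\)
\cite[Section~4.4]{DGNO}. When \(\Rep(H)\) is maximal, \(\C_H^0\) is
the \emph{core}. If \(\C\) is integral and weakly group-theoretical,
the core is the pointed category \(\C(A,Q)\) of a metric group
\cite[Theorem~1.1]{Na18}. By maximality, \(A\) then has no nonzero
\(H\)-stable isotropic subgroup.

\subsection{Two bounds for cyclotomic integers}

The inequality of arithmetic and geometric means and Kronecker's theorem
give the first bound.
\begin{equation}\label{eq-mean}
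\begin{minipage}{0.84\linewidth}
For a nonzero cyclotomic integer \(\beta\), the mean of
\(|\beta'|^2\) over the conjugates \(\beta'\) of \(\beta\) is at least
one, with equality only if \(\beta\) is a root of unity.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem-trace}
Let \(c>1\) be odd and square-free with least prime factor \(q\). Let
\(K\subseteq\Q(\zeta_c)\) have degree \(w\), and let \(\beta\) be an
irrational algebraic integer of \(K\). Then
\[
 \sum_{\tau\in\operatorname{Gal}(K/\Q)}
 \Bigl|\tau\beta-\frac{\Tr\beta}{w}\Bigr|^2\ge q\Bigl(1-\frac1w\Bigr).
\]
If \(\Tr\beta=0\), the sum is at least \(2q\).
\end{lemma}
\begin{proof}
As \(c\) is square-free, the trace \(\omega\) of \(\zeta_c\) to \(K\)
generates a normal integral basis. Write
\(\beta=\sum a_\tau\tau\omega\) with \(a_\tau\in\Z\), and let \(a\) be
the mean of the \(a_\tau\). For a nontrivial character \(\lambda\) of
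the Galois group, \(\sum\lambda(\tau)\tau\omega\) is a Gauss sum modulo
\(c\). Its squared modulus is the conductor of \(\lambda\), which is at
least \(q\). By Parseval's identity, the sum in the statement is at
least \(q\sum(a_\tau-a)^2\). The \(a_\tau\) are not all equal, so
\(\sum(a_\tau-a)^2\ge1-1/w\). If \(\Tr\beta=0\), then \(a=0\) and
\(\sum a_\tau^2\ge2\).
\end{proof}

\subsection{Splitting off a transparent fermion}

The next lemma is known for pointed categories
\cite[Proposition~2.6]{ENO}. Its proof uses the product of all simple
objects, as in \cite{BP}.

\begin{lemma}\label{lem-fermion}
Let \(\B\) be a braided fusion category of dimension \(2\ell\), with
\(\ell\) odd and \(\mathcal Z_2(\B)\simeq_{\br}\sVec\). Then
\(\B\simeq_{\br}\sVec\boxtimes\B_0\) with \(\B_0\) nondegenerate.
\end{lemma}
\begin{proof}
The category \(\B\) is integral. Let \(\psi\) be its transparent
fermion. By \cite{JR}, \(\B\) is the centralizer of \(\psi\) in a
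modular category \(\widehat\B\) of dimension \(4\ell\). For
\(W\in\Irr(\widehat\B)\), put \(\kappa_W=2\) if
\(W\otimes\psi\cong W\) and \(\kappa_W=1\) otherwise. We have
\(S_{W\otimes\psi,Y}=\pm S_{WY}\), with sign \(+\) exactly for
\(Y\in\B\). Orthogonality of the rows of \(S\) therefore gives
\begin{equation}\label{eq-half}
 \sum_{Y\in\Irr(\B)}|S_{WY}|^2=2\ell\kappa_W .
\end{equation}
For \(W\in\B\), tensoring with \(\psi\) changes the sign of the twist,
so \(\kappa_W=1\). Then \(d_W^2\mid2\ell\) by~\eqref{eq-half}, and
\(d_W\) is odd. If \(\kappa_W=2\), then \(W\otimes W^*\) is a
\(\psi\)-stable object of \(\B\), so \(d_W^2\) is even. In either case
\(|S_{WY}|^2/(\kappa_Wd_Y^2)\) is an algebraic integer for
\(Y\in\Irr(\B)\).

Call \(W\) \emph{nonvanishing} if \(S_{WY}\ne0\) for all
\(Y\in\Irr(\B)\). The algebraic integers above have mean one for the
weights \(d_Y^2/2\ell\), and Galois conjugation permutes them. For
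nonvanishing \(W\) they are all equal to one by~\eqref{eq-mean}. Hence
\(d_W^2=\kappa_W\) and \(|\chi_W(Y)|=d_Y\) for all \(Y\in\Irr(\B)\).

Apply~\eqref{eq-hom} to \(\bigotimes_{Y\in\Irr(\B)}Y\otimes Y^*\),
which has odd dimension. It shows that four divides \(\sum d_W^2\),
summed over the nonvanishing \(W\). Those in \(\B\) are its invertible
objects, whose number divides \(2\ell\). So some nonvanishing \(W\) lies
outside \(\B\). By the equality case of the triangle inequality,
\(Y\mapsto\chi_W(Y)/d_Y\) is a grading of \(\B\) by a subgroup of
\(\CC^\times\), of order dividing \(2\ell\). The degree of \(\psi\) is
\(-1\). The \(\ell\)th power of the degree is thus a grading of order
two in which \(\psi\) is odd. Take \(\B_0\) to be its neutral component.
\end{proof}

\section{Blocks of the congruence representation}\label{sec-blocks}

\subsection{Integrality of the primary factors}

Our induction passes to analogues of centralizers, which need not come
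from categories. We therefore isolate the properties that we use.

For a representation \(\rho\) of \(\SL_2(\Z/n)\), put
\[
 s=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 t=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 G_a=\rho\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
 \quad(a\in(\Z/n)^\times).
\]
Let \(\sigma_a\) be the automorphism \(\zeta_n\mapsto\zeta_n^a\). For
a prime \(p\), write \(n=n_pn_{p'}\), where \(n_p\) is the \(p\)-part.
Then \(\SL_2(\Z/n)=\Gamma_p\times\Gamma_{p'}\), and accordingly
\(s=s_ps_{p'}\) and \(t=t_pt_{p'}\). The group \(\rho(\Gamma_p)\) is
generated by \(t_p\) and \(s_pt_ps_p^{-1}\), and also by \(t_p\) and
\(s_p^{-1}t_ps_p\). The same holds for \(p'\).

\begin{definition}\label{def-datum}
Let \(M\) be square-free. A \emph{datum of modulus \(M\)} consists of a
finite set \(I\) with a base point \(\one\), and a unitary
representation \(\rho\) of \(\SL_2(\Z/n)\) on \(\CC^I\). We require that
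all prime factors of \(n\) divide \(M\), and that the following hold.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The matrix \(t\) is diagonal and \(t_{\one\one}^8=1\). Each
\(G_a\) is a permutation matrix fixing the basis vector \(e_\one\). The
entries of \(s\) lie in \(\Q(\zeta_n)\), and \(\sigma_a(s)=G_as\).
\item There is a sign \(\epsilon\) such that, for \(S=\epsilon Ms\), the
numbers \(d_X=S_{X\one}\) are positive integers, \(d_\one=1\), and all
\(\chi_Z(X)=S_{XZ}/d_Z\) are algebraic integers.
\item For each prime \(p\mid M\), the matrices in \(\rho(\Gamma_{p'})\)
are integral at the primes above \(p\).
\item If \(p\mid M\) and \((s_p)_{ZZ'}\ne0\), then
\(\chi_Z(X)\equiv\chi_{Z'}(X)\) modulo every prime above \(p\), for all
\(X\in I\).
\end{enumerate}
The datum is \emph{tame} if \(M\) is odd and \(n=M\).
\end{definition}

We record some consequences of (D1) and (D2). Checking on generators
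gives \(\sigma_a(\rho(g))=\rho(\delta_ag\delta_a^{-1})\), where
\(\delta_a=\diag(a,1)\). Hence \(s_p\) has entries in
\(\Q(\zeta_{n_p})\), and \(\sigma_a(s_p)=G_as_p=s_pG_a^{-1}\) for
\(a\equiv1\pmod{n_{p'}}\). The same holds with \(p\) and \(p'\)
exchanged. Complex conjugation and unitarity now show that \(s\),
\(s_p\) and \(s_{p'}\) are symmetric. Define \(aX\) by
\(e_{aX}=G_a^{-1}e_X\), and put \(X^*=(-1)X\) and
\(\theta_X=t_{XX}/t_{\one\one}\). Then
\[
 d_{aX}=d_X,\qquad \theta_{aX}=\theta_X^{a^2},\qquad
 \sigma_a\chi_Z(X)=\chi_{aZ}(X)=\chi_Z(aX),\qquad d_X\mid M.
\]
We write \(\theta_{X,p}\) for the \(p\)-part of \(\theta_X\). Give
\(I\) the probability measure \(\mu(Z)=d_Z^2/M^2\), and extend
\(\chi_Z\) linearly to \(\CC^I\). The functions
\(\chi(X)\colon Z\mapsto\chi_Z(X)\) are orthonormal for \(\mu\).

\begin{proposition}\label{prop-datum}
An integral modular category \(\C\) of dimension \(N=M^2\), with \(M\)
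square-free, gives a datum of modulus \(M\) on \(\Irr(\C)\), with the
same \(d_X\) and \(\theta_X\). One may take \(n\) to be the order of
\(t\).
\end{proposition}
\begin{proof}
Put \(\xi=M^{-1}\sum d_X^2\theta_X\) and choose \(\gamma\) with
\(\gamma^3=\xi\). By \cite[Theorem~II]{DLN}, the matrices \(s=S/M\) and
\(t=\gamma^{-1}\diag(\theta_X)\) define a representation of
\(\SL_2(\Z/n)\) over \(\Q(\zeta_n)\), where \(n\) is the order of \(t\).
Moreover \(G_a\) is a signed permutation matrix and
\(\sigma_a(s)=G_as=sG_a^{-1}\). The column \(se_\one\) is rational and
positive, so all signs are \(+\) and \(G_ae_\one=e_\one\). From
\(G_atG_a^{-1}=t^{a^2}\) we get \(\gamma^{a^2}=\gamma\) for all \(a\).
Thus \(\gamma^{24}=1\) and \(\xi^8=1\), and we may choose
\(\gamma=\xi^3\). The primes dividing the orders of the twists divide
\(N\) \cite{Et}. If \(M\) is odd, this forces \(\xi=\pm1\). When
\(\xi=-1\) we then replace \((s,t)\) by \((-s,-t)\), to which the same
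theorem applies. This proves (D1) and (D2).

For (D3) we use the generalized Frobenius--Schur indicators of
\cite[Sections~2 and~5]{NS}. Let \(\mathbf X\) be a simple object of the
Drinfeld center \(\mathcal Z(\C)\), let \(V\in\C\), and let
\(c\ge1\). Then \(\nu^{\mathbf X}_{c,l}(V)\) is the trace of the
\(l\)th power of a finite-order operator on
\(\Hom_\C(\mathbf X,V^{\otimes c})\). One has
\(\nu^{\mathbf X}_{pc,p}(V)=\nu^{\mathbf X}_{c,1}(V^{\otimes p})\) and
\begin{equation}\label{eq-indicator}
 \nu^{\mathbf X}_{c,1}(V)=\frac1N\sum_{\mathbf Y\in\Irr(\mathcal Z(\C))}
 \theta_{\mathbf Y}^c\,S_{\mathbf X\mathbf Y}\dim\Hom_\C(\mathbf Y,V).
\end{equation}
Fix a prime \(\pp\) above \(p\). Choose \(c>0\) with
\(c\equiv0\pmod{pn_p}\) and \(c\equiv1\pmod{n_{p'}}\), and put
\[
 U=st^cs^{-1}=s_{p'}t_{p'}s_{p'}^{-1},\qquad u=Ue_\one .
\]
It suffices to show that \(U\) is \(\pp\)-integral. By the Verlinde
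formula, \(U\) is multiplication by \(u\) in the complexified
Grothendieck ring. Likewise \(U^{-1}\) is multiplication by the vector
with entries \(\overline{u_{X^*}}\).

Let \(V=\bigoplus_XX^{\oplus d_X}\) be the regular object. Identify
\(\mathcal Z(\C)\) with \(\C\boxtimes\C^{\mathrm{rev}}\) and take
\(\mathbf X=X\boxtimes X'\). Then~\eqref{eq-indicator} factors as
\(\nu^{\mathbf X}_{c,1}(V)=Nu_X\overline{u_{X'}}\). Since
\(V^{\otimes p}\) is a sum of \(N^{p-1}\) copies of \(V\),
\[
 \nu^{\mathbf X}_{c,1}(V)^p\equiv\nu^{\mathbf X}_{c,p}(V)
 =N^{p-1}\nu^{\mathbf X}_{c/p,1}(V)\equiv0\pmod\pp .
\]
Thus \(Nu_X\overline{u_{X'}}\in\pp\) for all \(X,X'\). Suppose that
\(U\) is not \(\pp\)-integral. As it has finite order, neither is
\(U^{-1}\). Their entries lie in \(\Q(\zeta_{n_{p'}})\), where \(p\) is
unramified. So some \(u_X\) and some \(\overline{u_{X'}}\) have
valuation at most that of \(1/p\). This is impossible because
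\(p^3\nmid N\), and (D3) follows.

For (D4), let \(E\) be the coordinate projection onto a class of simple
objects whose characters agree modulo \(\pp\). Such a class corresponds
to an idempotent of the \(\pp\)-adically completed Grothendieck ring,
and multiplication by that idempotent is \(s^{-1}Es\). By (D3), the
projection \(P=s_p^{-1}Es_p\) is therefore \(\pp\)-integral. Its entries
lie in \(\Q(\zeta_{n_p})\), which has only one prime above \(p\). They
are integral at the other primes dividing \(M\) by (D3), and at primes
not dividing \(M\) because \(s\) and \(t\) are. So \(P\) has algebraic
integer entries, and all its conjugates are orthogonal projections. Its
diagonal entries must be \(0\) or \(1\), so \(P\) is diagonal. Thus
\(E\) commutes with \(s_pt_ps_p^{-1}\) as well as with \(t_p\), and
hence with \(s_p\). This proves (D4).
\end{proof}

For categories, the following fact is due to Ng and Schauenburg
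\cite{NS07}.

\begin{lemma}\label{lem-odd}
In a datum of odd modulus, \(X^*=X\) only for \(X=\one\).
\end{lemma}
\begin{proof}
Since \(s^2=G_{-1}\), we have \(\delta_{X,X^*}=\int\chi(X)^2\,d\mu\).
Modulo two, \(\chi_Z(X)^2\equiv\sigma_2\chi_Z(X)=\chi_Z(2X)\), and
\(\int\chi(2X)\,d\mu=\delta_{X,\one}\). The weights of \(\mu\) have odd
denominators, so \(\delta_{X,X^*}=\delta_{X,\one}\).
\end{proof}

\subsection{The principal block and its fibers}

Fix a datum and a prime \(p\mid M\). Put
\[
 m=ps_p,\qquad b=\epsilon\frac Mp\,s_{p'},\qquad r_X=m_{X\one},
 \qquad \Omega=\{Z\in I:p\nmid d_Z\}.
\]
Then \(S=mb=bm\) and \(\overline mm=p^2\). Let
\(W_\zeta=\{Z:\theta_{Z,p}=\zeta\}\), and let \(\Pi_\zeta\) be the
coordinate projection onto \(W_\zeta\). The \emph{\(p\)-blocks} are the
connected components of the graph joining \(Z\) and \(Z'\) when
\(m_{ZZ'}\ne0\). Let \(B\) be the block of \(\one\), and put
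\(B_\zeta=B\cap W_\zeta\) and \(B'=B\setminus B_1\). Write \(\pp\) for
the prime of \(\Q(\zeta_{n_p})\) above \(p\).

\begin{lemma}\label{lem-block}
\leavevmode
\begin{enumerate}
\item The entries of \(m\) and \(b\) are algebraic integers. So is
\(y_{ZY}=b_{ZY}/d_Z\) for \(Z\in\Omega\) and \(Y\in I\).
\item The vector \(e_Z\) is an eigenvector of \(\Gamma_p\) if and only
if \(Z\notin\Omega\). In that case \(Z\in W_1\), and \(e_Z\) is fixed by
\(\Gamma_p\) if \(p\) is odd.
\item We have \(B\subseteq\Omega\) and
\(m_{XY}\equiv r_\one d_Xd_Y\not\equiv0\pmod\pp\) for \(X,Y\in B\). The
\(r_X\) are rational integers with \(r_{aX}=r_X\) and
\(\sum_{X\in B}r_X^2=p^2\). The matrix \(t_{p'}\) is the identity on
\(\CC^B\). If \(Y\in B\) and \(Z\in\Omega\), then \(\chi_Z(Y)\ne0\).
\item We have
\(\mu(W_\zeta)=\|\Pi_\zeta s_pe_\one\|^2=p^{-2}\sum_{X\in B_\zeta}r_X^2\).
Moreover \(B'\ne\emptyset\) and \(\mu(\Omega)\le|B|/p^2\).
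\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix \(m\) is integral away from \(p\) by (D2) and (D3). The
matrix \(b^{-1}\) is integral at \(p\), and
\begin{equation}\label{eq-row}
 m_{XY}=d_X\sum_{W\in I}\chi_X(W)\,(b^{-1})_{WY}.
\end{equation}
So \(m\) is integral, and \(b=\epsilon\prod_{q\mid M/p}qs_q\) is
integral too. From \(b=p^{-2}\overline mS\) we get
\begin{equation}\label{eq-y}
 y_{ZY}=p^{-2}\sum_{W\in I}\overline{m_{YW}}\,\chi_Z(W).
\end{equation}
This is integral away from \(p\). At \(p\), use \(p\nmid d_Z\).

(ii) Row \(Z\) of \(s_p\) is integral exactly when \(p\mid d_Z\),
by~\eqref{eq-row} and \(S=mb\). An integral row of \(s_p\) has a single
nonzero entry, a root of unity, by~\eqref{eq-mean}. In particular
\(e_Z\) is not an eigenvector for \(Z\in\Omega\). By symmetry of
\(s_p\), the group \(\Gamma_p\) permutes the lines \(\CC e_Z\) with
\(Z\notin\Omega\). It is generated by conjugates of \(t_p\), so it fixes
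each of these lines. The vector \(s^{-1}e_Z\) is an eigenvector with the
same character as \(e_Z\), and it is not orthogonal to \(e_\one\). Hence
\(\theta_{Z,p}=1\). For odd \(p\), the character is then trivial on
\(t_p\), so it is trivial.

(iii) By (ii), the points outside \(\Omega\) are singleton blocks, so
\(B\subseteq\Omega\). For \(X,Y\in B\), equation~\eqref{eq-row} and (D4)
give \(m_{XY}/d_X\equiv m_{\one Y}=m_{Y\one}\equiv r_\one d_Y\). If
\(r_\one\equiv0\), then \(1=(mb)_{\one\one}\equiv0\), which is absurd.
The vector \(s_pe_\one\) is fixed by all \(\sigma_a\), all \(G_a\), and
\(t_{p'}\), and its support is \(B\). This gives the next assertions.
Finally, \(S_{YZ}/d_Y=\chi_Y(Z)\equiv d_Z\) by (D4), so \(S_{YZ}\ne0\)
for \(Z\in\Omega\).

(iv) We have \(\mu(W_\zeta)=\|\Pi_\zeta se_\one\|^2\), and \(s_{p'}\) is
unitary and commutes with \(\Pi_\zeta\). If \(B'\) were empty, then
\(t_p\) and all of \(\Gamma_p\) would act by scalars, contrary to (ii).
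For \(Z\in\Omega\), the equation \(d_Z=(bm)_{Z\one}\) reads
\begin{equation}\label{eq-one}
 \sum_{Y\in B}y_{ZY}\,r_Y=1 .
\end{equation}
So the sets \(F(Y)=\{Z\in\Omega:y_{ZY}\ne0\}\), for \(Y\in B\), cover
\(\Omega\). The conjugates of \(y_{ZY}\) are the numbers \(y_{aZ,Y}\)
with \(a\equiv1\pmod{n_p}\). By~\eqref{eq-mean},
\begin{equation}\label{eq-fiber-measure}
 \mu(F(Y))\le\sum_{Z\in\Omega}\mu(Z)|y_{ZY}|^2
 \le M^{-2}\|be_Y\|^2=p^{-2}.\qedhere
\end{equation}
\end{proof}

For \(X\in B'\) we call \(F(X)\) the \emph{fiber} of \(X\). It plays the
role of the centralizer of an element of order \(p\).

\begin{lemma}\label{lem-fiber}
For \(\zeta\ne1\), the fibers \(F(X)\) with \(X\in B_\zeta\) partition
\(W_\zeta\). For \(X\in B'\) the following hold.
\begin{enumerate}
\item \(r_X=\pm1\) and \(be_X=r_X\sum_{Z\in F(X)}d_Ze_Z\).
\item \(X\in F(X)\), and \(aX=X\) whenever \(a\equiv1\pmod{n_p}\).
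\item If \(Z\in F(X)\) and \(Y\in B\), then \(d_X\mid d_Z\) and
\(\chi_Z(Y)=r_Xm_{XY}\).
\item \(F(X)\) is a union of \(q\)-blocks for each prime \(q\mid M/p\).
\end{enumerate}
\end{lemma}
\begin{proof}
Since \(b\) commutes with \(t_p\) and \(W_\zeta\subseteq\Omega\),
equation~\eqref{eq-one} shows that \(W_\zeta\) is the union of these
fibers. By~\eqref{eq-fiber-measure} and Lemma~\ref{lem-block}(iv),
\[
 \mu(W_\zeta)\le\sum_{X\in B_\zeta}\mu(F(X))\le\frac{|B_\zeta|}{p^2}
 \le\sum_{X\in B_\zeta}\frac{r_X^2}{p^2}=\mu(W_\zeta).
\]
So the fibers are disjoint and \(r_X=\pm1\). Now~\eqref{eq-one} gives
\(y_{ZX}=r_X\) on \(F(X)\), which proves (i).

We have \(s_{p'}t_{p'}s_{p'}=t_{p'}^{-1}s_{p'}t_{p'}^{-1}\). For distinct
\(X,X'\in B_\zeta\), the \((X,X')\) entry on the left vanishes because
the fibers are disjoint. Thus \(b_{XX'}=0\), and \(X\) lies in its own
fiber. For \(a\equiv1\pmod{n_p}\), rationality of \(be_X\) gives
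\(be_X=\sigma_a(be_X)=be_{aX}\). This proves (ii).

For (iii), the number \(y_{XZ}=r_Xd_Z/d_X\) is an algebraic integer,
and \(S_{YZ}=(mb)_{YZ}=m_{YX}r_Xd_Z\).

Finally, let \(Z\in F(X)\) and let \(Z'\) lie in its \(q\)-block. Then
\(\theta_{Z',p}=\theta_{Z,p}\), so \(Z'\in F(X')\) for some \(X'\in B'\).
By (D4) and (iii), rows \(X\) and \(X'\) of \(m\) agree up to sign
modulo a prime above \(q\). As \(m\) is invertible modulo that prime,
\(X=X'\).
\end{proof}

\subsection{Data that are not tame}

\begin{lemma}\label{lem-even}
In a datum of even modulus, some \(Y\ne\one\) has \(d_Y=1\).
\end{lemma}
\begin{proof}
Take \(p=2\). The \(r_X\) with \(X\in B\) are odd and their squares sum
to four, so \(|B|=4\). All \(m_{XY}\) with \(X,Y\in B\) are nonzero, and
each row has squared norm four. By~\eqref{eq-mean} they are roots of
unity. Write \(B=\{\one,X,Y,Y'\}\) with \(X\in B'\). By
Lemma~\ref{lem-fiber}(iii), \(S_{XY}=r_Xm_{XY}d_X\), so \(d_Y\mid d_X\).
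Likewise \(d_{Y'}\mid d_X\). Since \(b\) commutes with \(t_2\),
\[
 \sum_{W\in B}\overline{m_{XW}}\,d_W=(\overline mS)_{X\one}=4b_{X\one}=0 .
\]
A common divisor of \(d_Y\) and \(d_{Y'}\) therefore divides a root of
unity. So \(d_Y\) and \(d_{Y'}\) are coprime odd integers with
\(d_Yd_{Y'}\le d_X\le1+d_Y+d_{Y'}\). One of them must equal one.
\end{proof}

Let \(p\) be odd and let \(j\) be prime to \(p\). The Bruhat
decomposition in \(\Gamma_p\) shows that, for vectors \(y,y'\) fixed by
\(t_p\),
\begin{equation}\label{eq-bruhat}
 \langle t_p^js_py,s_py'\rangle=\langle G_as_py,y'\rangle,
 \qquad a\equiv-j^{-1}\ (\mathrm{mod}\ n_p),\quad
 a\equiv1\ (\mathrm{mod}\ n_{p'}).
\end{equation}

\begin{lemma}\label{lem-twisted}
Suppose that \(M\) is odd and that the order of \(t\) is not
square-free. Then some \(Y\ne\one\) has \(d_Y=1\).
\end{lemma}
\begin{proof}
Let \(p^2\) divide the order of \(t\). By Lemma~\ref{lem-block}(iv),
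some point of \(B\) has a twist of order at least \(p^2\). Its Galois
conjugates take at least \(p(p-1)/2\) distinct twists, and by
Lemma~\ref{lem-odd} each is taken by at least two points of \(B\). So
the set of \(Z\) with \(\theta_{Z,p}^p=1\) has measure at most \(1/p\).

For \(Y\in B_1\) and \(p\nmid j\), equation~\eqref{eq-bruhat} gives
\(\int\theta_{Z,p}^j\,\chi_Z(Y)\,d\mu(Z)=r_Y/p\). Average over the units
\(j\). The mean of \(\theta_{Z,p}^j\) is \(1\), \(-1/(p-1)\) or \(0\),
according as \(\theta_{Z,p}\) has order \(1\), \(p\), or more. Take
\(Y=\one\) first. As \(|r_\one|\ge1\), we must have \(r_\one=1\) and
\(\mu(W_1)=1/p\), and no \(\theta_{Z,p}\) has order \(p\). Then
\(\sum_{Y\in B_1}r_Y^2=p\), so \(B_1\) contains some \(Y\ne\one\).

For this \(Y\) we get \(\int_{W_1}\chi(Y)\,d\mu=r_Y/p\). By the
Cauchy--Schwarz inequality, \(\int_{W_1}|\chi(Y)|^2d\mu\ge r_Y^2/p\).
Off \(W_1\) the function \(\chi(Y)\) has no zero, so~\eqref{eq-mean}
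shows that the integral of \(|\chi(Y)|^2\) there is at least \(1-1/p\).
The total is one. Hence \(r_Y=\pm1\), and \(\chi(Y)\) is constant on
\(W_1\) with value \(r_Y\). Evaluation at \(\one\) gives \(d_Y=1\).
\end{proof}

\section{Solvability in cube-free dimension}\label{sec-solvable}

\subsection{Galois orbits in the principal block}

Fix a tame datum and a prime \(p\mid M\). Let
\(\Sigma\cong\F_p^\times\) consist of the units \(a\equiv1\pmod{M/p}\).
An \emph{orbit} will mean a \(\Sigma\)-orbit. Put \(\Pi'=1-\Pi_1\).
Summing~\eqref{eq-bruhat} over \(j\) gives two identities for
\(t_p\)-fixed vectors \(y,y'\in\CC^I\):
\begin{align}
 \langle\Pi_\zeta my,my'\rangle&=p\langle y,y'\rangle-\langle my,y'\rangle
 &&\text{if \(\zeta\ne1\) and \(\Sigma\) fixes \(y'\)},\label{eq-fixed}\\
 \|\Pi's_py\|^2&=(1-1/p)\|y\|^2
 &&\text{if }\textstyle\sum_{a\in\Sigma}G_ay=0.\label{eq-moving}
\end{align}

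\begin{lemma}\label{lem-centralizer}
Put \(k=p-r_\one\).
\begin{enumerate}
\item Each \(B_\zeta\) with \(\zeta^p=1\) and \(\zeta\ne1\) has \(k\)
points, and \(k\) is positive and even. The set \(B'\) is a union of
\(k\) free orbits, and \(\mu(I\setminus W_1)=(p-1)k/p^2\).
\item On \(B'\), the numbers \(d_X\) and \(r_X\) have constant values
\(D\) and \(\eta=\pm1\).
\item For \(X\in B'\), the action of \(\Gamma_{p'}\) on \(\CC^{F(X)}\)
is a tame datum of modulus \(M/(pD)\), with base point \(X\), dimensions
\(d_Z/D\), and measure \(p^2\mu\).
\end{enumerate}
\end{lemma}
\begin{proof}
Equation~\eqref{eq-fixed} with \(y=y'=e_\one\) gives \(|B_\zeta|=k\).
Duality acts freely on \(B_\zeta\), so \(k\) is even. If \(a\in\Sigma\)
fixes \(X\in B'\), then \(a^2=1\). The involution of \(\Sigma\) sends
\(X\) to \(X^*\ne X\), by Lemma~\ref{lem-fiber}(ii). This proves (i).
For \(X,X'\in B'\), we have
\(r_Xd_Xm_{XX'}=S_{XX'}=r_{X'}d_{X'}m_{XX'}\) and \(m_{XX'}\ne0\). This
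proves (ii).

The space \(\CC^{F(X)}\) is stable by Lemma~\ref{lem-fiber}(iv). If
\(q\mid D\), then \(q\) divides \(d_Z\) for all \(Z\in F(X)\), so
\(\Gamma_q\) acts trivially on it. The point \(X\) is fixed by
\(t_{p'}\) and by the diagonal subgroup of \(\Gamma_{p'}\), which gives
(D1). Take the restriction of \(\eta b/D\) as the new matrix \(S\). Its
column \(X\) has entries \(d_Z/D\), and the new character values are
\(\eta y_{ZY}\). This gives (D2). Axiom (D3) is inherited, and (D4)
follows from~\eqref{eq-y}.
\end{proof}

For an orbit \(O\subseteq B_1\), put \(w_O=|O|\) and
\(e_O=\sum_{Y\in O}e_Y\). Write \(d_O\) and \(r_O\) for the common values
of \(d_Y\) and \(r_Y\) on \(O\), and choose a point \(Y_O\in O\). Sums
over \(O\) run over the orbits in \(B_1\).

\begin{lemma}\label{lem-relations}
There are nonzero integers \(c_O\) such that
\(\sum_{Y\in O}m_{XY}=\eta c_O\) for all \(X\in B'\). We have
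\(c_{\{\one\}}=1\), and \(kc_O=-w_Or_O\) for \(O\ne\{\one\}\). Moreover
\begin{align}
 \sum_{O\ne\{\one\}}|c_Or_O|&=\sum_{O\ne\{\one\}}\frac{kc_O^2}{w_O}=p+1-k,
 \label{eq-sum}\\
 \sum_Oc_Od_O&=-\eta D,\label{eq-dims}\\
 \sum_Oc_O\,\chi_Z(Y_O)&=0\qquad(Z\notin\Omega).\label{eq-vanish}
\end{align}
\end{lemma}
\begin{proof}
The vector \(me_O\) has rational integer entries and is fixed by
\(\Sigma\). Its entries on \(B'\) are congruent modulo \(p\), by
Lemma~\ref{lem-block}(iii), and those at \(X\) and \(X^*\) agree. If two
entries on one \(B_\zeta\) differed, we would have
\(\|\Pi_\zeta me_O\|^2\ge p^2+1\). But by~\eqref{eq-fixed} this number
does not depend on \(\zeta\ne1\), so it is at most
\(p^2w_O/(p-1)\le p^2\). Hence \(me_O\) is constant on each \(B_\zeta\)
with \(\zeta\ne1\). Equation~\eqref{eq-fixed} with \(y=e_O\) and
\(y'=e_\one\) shows that the constant does not depend on \(\zeta\), and
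gives the stated values of \(c_O\). Then~\eqref{eq-sum} is the identity
\(\sum_{Y\in B}r_Y^2=p^2\), rewritten with \(r_\one=p-k\).

For \(X\in B'\) we have \((\overline mS)_{X\one}=p^2b_{X\one}=0\) and
\((\overline mm)_{X\one}=0\). Hence
\(\sum_{Y\in B}\overline{m_{XY}}(d_Y-\eta Dr_Y)=0\). The terms from
\(B'\) vanish, so \(\sum_Oc_O(d_O-\eta Dr_O)=0\). By~\eqref{eq-sum},
\(\sum_Oc_Or_O=(p-k)-(p+1-k)=-1\). This proves~\eqref{eq-dims}.

If \(Z\notin\Omega\), then \(v=Se_Z=pbe_Z\) is fixed by \(\Gamma_p\). So
it is supported on \(W_1\), is constant on orbits, and satisfies
\(mv=pv\). For \(X\in B'\), the equation \((mv)_X=0\)
is~\eqref{eq-vanish}.
\end{proof}

\begin{lemma}\label{lem-orbits}
\leavevmode
\begin{enumerate}
\item If \(w_O<k\), then \(w_O\mid c_O\).
\item \(\sum_O(w_O-1)\le2(k-1)\).
\item If \(w_O>1\), then \((p-1)/w_O\) is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put \(w=w_O\) and \(Y=Y_O\), and suppose that \(w\nmid c_O\). For
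\(X\in B'\), the entry \(m_{XY}\) lies in the subfield of
\(\Q(\zeta_p)\) of degree \(w\). Its trace is \(\eta c_O\), so it is
irrational. Put \(y=e_Y-e_O/w\). By Lemma~\ref{lem-trace}, each of the
\(k\) orbits in \(B'\) contributes at least \(p(p-1)(1-1/w)/w\) to
\(\|\Pi'my\|^2\). By~\eqref{eq-moving} the total is \(p(p-1)(1-1/w)\).
Thus \(k\le w\).

(ii) Decompose \(\CC^B\) under \(\SL_2(\F_p)\). The left side is the
dimension of the part of the \(t_p\)-fixed space on which \(\Sigma\)
acts by nontrivial characters. Such vectors occur only in principal
series of dimension \(p+1\), with two fixed dimensions, and in their
halves of dimension \((p+1)/2\), with one. In both cases each fixed
dimension comes with \((p-1)/2\) dimensions on which \(t_p\) has
nontrivial eigenvalues. The vector \(e_\one\) is fixed by the Borel
subgroup but not by \(\Gamma_p\). So the Steinberg representation also
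occurs, and accounts for \(p-1\) further such dimensions. Their total
number is \(|B'|=(p-1)k\).

(iii) Let \(Y\in O\) and \(a\equiv1\pmod p\), and put \(y=e_{aY}-e_Y\).
The matrix \(G_a\) commutes with \(m\) and fixes \(B'\) pointwise. So
both \(y\) and \(my\) are fixed by \(t_p\), and therefore \(y\) is fixed
by \(\Gamma_p\). As \(\Sigma\) moves \(Y\), this forces \(y=0\).
Consequently the involution of \(\Sigma\) sends \(Y\) to \(Y^*\ne Y\),
and the stabilizer of \(Y\) in \(\Sigma\) has odd order.
\end{proof}

\subsection{The smallest prime}

Now let \(p\) be the smallest prime factor of \(M\). If \(M>p\), let
\(q_0\ge p+2\) be the next one.

\begin{proposition}\label{prop-shape}
One of the following holds.
\begin{enumerate}
\item \(k\ge p-1\), and some \(Y\ne\one\) has \(d_Y=1\).
\item \(D>1\) and \(p-1=kf\) with \(f\ge3\) odd. Moreover
\(B_1=R\sqcup O_1\sqcup O_2\), where \(R\) consists of at most \(f\)
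fixed points of \(\Sigma\), and \(O_1,O_2\) are orbits of size \(k\). The
points of \(O_2\) have dimension \(D\). The dimensions of the points of
\(R\cup O_1\) are proper divisors of \(D\).
\end{enumerate}
\end{proposition}
\begin{proof}
Let \(Y\in B\) and \(X\in B'\). Since \(S_{XY}=\eta Dm_{XY}\), the
integer \(d_Y/\gcd(d_Y,D)\) divides \(m_{XY}\). This entry is nonzero,
and its conjugates have modulus at most \(p\). So that integer is a
divisor of \(M/p\) not exceeding \(p\). Hence \(d_Y\mid D\).

By Lemma~\ref{lem-block}(iii), \(r_Y\equiv r_\one D\equiv\eta\pmod p\)
whenever \(Y\in B\) and \(d_Y=D\). If \(D=1\), this gives
\(k\equiv\pm1\pmod p\). As \(k\) is even, \(k\ge p-1\), and the points of
\(B'\) have dimension one. So (i) holds.

Let \(D>1\). Call an orbit in \(B_1\) \emph{large} if \(d_O=D\), and
\emph{small} otherwise. A small orbit has \(d_O\le D/(p+2)\).
By~\eqref{eq-sum}, \(\sum_O|c_O|\le p+2-k\le p\). The small orbits thus
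contribute less than \(D\) in absolute value to~\eqref{eq-dims}, and
their contribution is a multiple of \(D\). Therefore
\begin{equation}\label{eq-split}
 \sum_{O\text{ small}}c_Od_O=0,\qquad \sum_{O\text{ large}}c_O=-\eta .
\end{equation}
In particular \(\{\one\}\) is not the only small orbit. For a large
orbit, \eqref{eq-sum} then gives \(|r_O|\le p-2\). So \(r_O=\eta\) and
\(c_O=-\eta w_O/k\). By~\eqref{eq-split} there is exactly one large orbit
\(O_2\), and \(w_{O_2}=k\). Write \(p-1=kf\).

Removing \(O_2\) from~\eqref{eq-sum} and adding \(\{\one\}\), we obtain
\begin{equation}\label{eq-small}
 \sum_{O\text{ small}}\frac{kc_O^2}{w_O}=p\equiv1\pmod k .
\end{equation}
By Lemma~\ref{lem-orbits}(i), an orbit with \(w_O<k\) contributes a
multiple of \(k\). So some small orbit \(O_1\) has size at least \(k\).
By Lemma~\ref{lem-orbits}(ii), its size is \(k\) and all remaining orbits
are points. Let \(R\) be the set of these points.
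Equation~\eqref{eq-small} becomes
\(k\sum_{Y\in R}c_{\{Y\}}^2+c_{O_1}^2=p\), so \(|R|\le f\). If \(f=1\),
then \(R=\{\one\}\) and \(1+c_{O_1}d_{O_1}=0\) by~\eqref{eq-split}. Thus
\(d_{O_1}=1\) and (i) holds. Otherwise Lemma~\ref{lem-orbits}(iii)
gives (ii).
\end{proof}

The next theorem is our substitute for Burnside's transfer theorem.

\begin{theorem}\label{thm-transfer}
In a tame datum of modulus \(M>1\), let \(p\) be the smallest prime
factor of \(M\). Then \(\mu\{Z:\theta_{Z,p}\ne1\}\ge(1-1/p)^2\), and
some \(Y\ne\one\) has \(d_Y=1\).
\end{theorem}
\begin{proof}
We argue by induction on \(M\). By Lemma~\ref{lem-centralizer}(i), it
suffices to exclude case (ii) of Proposition~\ref{prop-shape}. In that
case \(p\ge7\). We shall cover \(I\) by sets of total measure less than
one.

\smallskip\noindent\emph{Step 1: the covering.} Put
\begin{align*}
 A_0&=\{Z\in I:\chi_Z(Y)\notin\mathbb R\text{ for some }Y\in R\},\\
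 A_i&=\{Z\notin\Omega:\chi_Z(Y_{O_i})\ne0\}\qquad(i=1,2).
\end{align*}
Duality acts freely on \(R\setminus\{\one\}\) and preserves the
coefficients \(c_{\{Y\}}\). If \(Z\notin A_0\), then
\(\sum_{Y\in R}c_{\{Y\}}\chi_Z(Y)\) is one plus twice an algebraic
integer, so it is nonzero. Hence~\eqref{eq-vanish} gives
\begin{equation}\label{eq-cover}
 I=\Omega\cup A_0\cup A_1\cup A_2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the measures.} The set \(R\) is stable
under \((\Z/M)^\times\). Let \(Y\in R\setminus\{\one\}\) have \(w\)
images under this group. The values of \(\chi(Y)\) lie in a subfield of
\(\Q(\zeta_{M/p})\) of degree \(w\). The function
\(\chi(Y)-\chi(Y^*)\) has squared norm two, and its values have trace
zero. By Lemma~\ref{lem-trace}, its squared modulus has mean at least
\(2q_0/w\) on its support. So the support has measure at most \(w/q_0\).
It is the same for all \(w\) images of \(Y\). Adding up gives
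\begin{equation}\label{eq-a0}
 \mu(A_0)\le\frac{f-1}{q_0}\le\frac{f-1}{p+2}.
\end{equation}
For \(Z\notin\Omega\) we have \(\chi_Z(e_{O_i})=k\chi_Z(Y_{O_i})\), since
\(\Sigma\) fixes \(Z\). As \(\|e_{O_i}\|^2=k\), the
bound~\eqref{eq-mean} gives
\begin{equation}\label{eq-ai}
 \mu(A_i)\le1/k\qquad(i=1,2).
\end{equation}
Finally \(|B|\le(p+1)k+f\), so \(\mu(\Omega)<1/f+f/p^2\) by
Lemma~\ref{lem-block}(iv). Since \(3(f-1)\ge2f\) and
\((p-1)(p+2)\le2p^2\), we have
\(f/p^2+(f-1)/(p+2)\le(f-1)/(p-1)\). Thus
\begin{equation}\label{eq-omega}
 \mu(\Omega)+\mu(A_0)<\frac1f+\frac{f-1}{kf}.
\end{equation}

If \(k\ge4\), these bounds and~\eqref{eq-cover} give
\(1<\frac1f+\frac{f-1}{4f}+\frac12=\frac34+\frac3{4f}\le1\). So \(k=2\)
and \(f=(p-1)/2\).

\smallskip\noindent\emph{Step 3: the case \(M=pD\).} For \(Y\in O_2\),
every prime factor of \(M/p\) divides \(d_Y\), so \(\Gamma_{p'}\) fixes
\(e_Y\). Then \(se_Y=s_pe_Y\), and \(\chi(Y)\) is supported on \(B\).
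Hence \(A_2\) is empty, and \(\Omega=B\) by Lemma~\ref{lem-block}(iii).
The \(2p\) points of \(B'\cup O_2\) each have measure \(p^{-2}\). There
are at most \(f+2\) other points in \(B\), each of measure at most
\((pq_0)^{-2}\). So~\eqref{eq-cover} gives
\[
 1\le\frac2p+\frac{f+2}{p^2q_0^2}+\frac{f-1}{q_0}+\frac12 .
\]
For \(p=7\) we have \(q_0\ge11\), and the right side is less than
\(0.97\). For \(p\ge11\) it is at most
\(1-\frac{p-8}{2p(p+2)}+\frac1{p^2(p+2)}<1\). Both are contradictions.

\smallskip\noindent\emph{Step 4: the case \(M>pD\).} Let \(q\ge11\) be
the smallest prime factor of \(M/(pD)\), and put
\(T=\{Z:\theta_{Z,q}\ne1\}\). Let \(L\) be \(s_q\) followed by the
coordinate projection onto \(T\). It commutes with \(\Gamma_p\). For
\(X\in B'\), the induction hypothesis for the datum on \(F(X)\) and
Lemma~\ref{lem-block}(iv) give
\begin{equation}\label{eq-l}
 \|Le_X\|^2\ge(1-1/q)^2 .
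\end{equation}

In particular \(T\) contains a point \(Z\) with \(\theta_{Z,p}\ne1\),
and so with \(p\nmid d_Z\). Apply Lemmas~\ref{lem-fiber}
and~\ref{lem-centralizer} at the prime \(q\). They partition \(T\) into
fibers carrying data of a common modulus \(M/(qD_q)\), where
\(D_q\mid d_Z\). The smallest prime factor of this modulus is \(p\). By
induction, the points with nontrivial \(\theta_{\cdot,p}\) make up a
proportion at least \((1-1/p)^2\) of each of these fibers. Therefore
\begin{equation}\label{eq-t}
 \mu(T\cap W_1)\le\frac{2p-1}{(p-1)^2}\,\mu(I\setminus W_1)
 =\frac{2(2p-1)}{p^2(p-1)}<\frac1{11}.
\end{equation}

Next we bound \(\mu(A_i\setminus T)\). Write \(O_i=\{Y,Y'\}\), and put
\(x=e_Y+e_{Y'}\) and \(z=e_Y-e_{Y'}\). We claim that \(Y\) and \(Y'\) lie
in different \(q\)-blocks. For \(X\in B'\) we have
\(\chi_Y(X)-\chi_{Y'}(X)=\eta(D/d_Y)(mz)_X\), and \(q\nmid D\). If the
claim failed, (D4) would make every \((mz)_X\) divisible by \(q\). By
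\eqref{eq-moving}, \(\|\Pi'mz\|^2=2p(p-1)\). But an orbit in \(B'\) on
which \(mz\) is nonzero would contribute at least \(q^2(p-1)\). This
proves the claim, and it follows that \(\|Lx\|=\|Lz\|\).

The vector \(\Pi's_pz\) is supported on \(B'\). The vectors \(Le_X\) with
\(X\in B'\) lie in different fibers, so they are orthogonal.
Apply~\eqref{eq-moving} to \(Lz\) and to \(z\), and use~\eqref{eq-l}:
\[
 \Bigl(1-\frac1p\Bigr)\|Lz\|^2=\|L\Pi's_pz\|^2
 \ge\Bigl(1-\frac1q\Bigr)^2\cdot2\Bigl(1-\frac1p\Bigr).
\]
Hence \(\int_{I\setminus T}|\chi(x)|^2d\mu=2-\|Lx\|^2<4/q\). On \(A_i\)
we have \(\chi(x)=2\chi(Y)\), so~\eqref{eq-mean} gives
\(\mu(A_i\setminus T)<1/q\le1/11\).

The sets \(A_1\) and \(A_2\) lie in \(W_1\), and the right side
of~\eqref{eq-omega} is at most \(2/3\). So~\eqref{eq-cover}
and~\eqref{eq-t} give \(1<\frac23+\frac1{11}+\frac2{11}<1\). This
contradiction completes the proof.
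\end{proof}

\subsection{Proof of the solvability theorem}

\begin{proof}[Proof of Theorem~\ref{thm-solvable}]
Let \(\C\) have cube-free dimension \(N>1\). We first show that \(\C\)
has a nontrivial invertible object. If \(\C\) is not integral, it has a
nontrivial grading and hence such an object
\cite[Theorems~3.10 and~6.3]{GN}. Suppose that \(\C\) is integral and
has none.

We use an argument of Burciu and Palcoux \cite{BP}. For a simple
\(Z\ne\one\), the numbers \(|\chi_X(Z)|^2\) have mean one for the weights
\(d_X^2/N\), and \(\chi_\one(Z)=d_Z>1\). By~\eqref{eq-mean}, some
\(S_{XZ}\) vanishes. Applying~\eqref{eq-hom} to
\(\bigotimes_XX\otimes X^*\) now gives \(N\mid\prod_Xd_X^2\). Since
\(d_X^2\mid N\), every prime factor of \(N\) is repeated. So \(N=M^2\)
with \(M\) square-free, and Proposition~\ref{prop-datum} gives a datum.
By Lemmas~\ref{lem-even} and~\ref{lem-twisted}, \(M\) is odd and the
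order of \(t\) divides \(M\). We may then take \(n=M\), and
Theorem~\ref{thm-transfer} gives a contradiction.

Now use induction on \(N\). An invertible object of prime order \(r\)
generates a subcategory \(\mathcal P\) that is nondegenerate, Tannakian,
or equivalent to \(\sVec\). In the first case \(\C\) is the product of
\(\mathcal P\) and a nondegenerate category of dimension \(N/r\). In the
second, \(\C\) is a \(\Z/r\)-equivariantization of a \(\Z/r\)-extension
of a nondegenerate category of dimension \(N/r^2\). In the third, \(\C\)
is a \(\Z/2\)-extension of the centralizer of \(\mathcal P\). This
centralizer has M\"uger center \(\sVec\). Its dimension \(N/2\) is twice
an odd integer, because \(N\) is cube-free. By Lemma~\ref{lem-fermion}
it is the product of \(\sVec\) and a nondegenerate category of dimension
\(N/4\). In each case \(\C\) is solvable.
\end{proof}

\section{Tensor structure in admissible dimension}\label{sec-tensor}

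\subsection{Tensor reconstruction}

\begin{proposition}\label{prop-pointed}
A weakly group-theoretical nondegenerate braided fusion category \(\B\)
of odd admissible dimension is pointed.
\end{proposition}
\begin{proof}
The category \(\B\) is integral. Let \(\Rep(H)\) be a maximal Tannakian
subcategory with core \(\C(A,Q)\), so that \(\B\) has dimension
\(|H|^2|A|\). Every prime factor of \(|H|\) is repeated in this
dimension, and \(|H|\) is cube-free by (A1). By (A2), no prime factor of
\(|H|\) divides \(p^2-1\) for a prime \(p\mid|H|\). Dickson's criterion
\cite{Dic} shows that a group of such an order is abelian.

Let \(A_p\) be a primary component of \(A\). If it had exponent \(p^a\)
with \(a\ge2\), then \(p^{a-1}A_p\) would be a nonzero \(H\)-stable
isotropic subgroup. So \(A_p\cong\F_p^j\) with \(j\le4\). We claim that
the order of \(O(A_p,Q)\) is prime to \(|H|\). For \(j\le1\) it is at
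most two. For \(j\ge2\) the prime \(p\) is repeated. The prime factors of
the order divide
\[
 2(p^2-1)\quad(j=2),\qquad 2p(p^2-1)\quad(j=3),\qquad 2p(p^4-1)\quad(j=4).
\]
If \(j\ge3\), then \(p\nmid|H|\) by (A1). The claim now follows from (A2)
and (A3).

Thus \(H\) acts trivially on \(A\), and \(\C(A,Q)^H\) is graded by \(A\)
with pointed neutral component \(\Rep(H)\). This category is the
centralizer of the pointed subcategory \(\Rep(H)\), so it is the neutral
component of a grading of \(\B\). Hence \(\B\) is nilpotent. By
\cite[Theorem~1.1]{DGNOnil}, it is a product of nondegenerate categories
of prime power dimensions \(p^a\), and here \(a\le4\). Each factor is
pointed by \cite[Proposition~4.1]{BD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(ii)}]
Let \(\Rep(G)\) be the maximal Tannakian subcategory of
\(\mathcal Z_2(\C)\). The de-equivariantization \(\C_G\) is an integral
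braided category of dimension \(N/|G|\), with M\"uger center \(\Vec\) or
\(\sVec\) \cite[Section~2.2]{BD}. If its dimension is even, it splits off
a semion by \cite[Corollary~3.9]{CCP}, or \(\sVec\) by
Lemma~\ref{lem-fermion}. So in all cases
\(\C_G\simeq_{\br}\mathcal P\boxtimes\B\), where \(\mathcal P\) is
pointed and \(\B\) is nondegenerate of odd dimension dividing \(N\).

A divisor of an admissible integer is admissible. The category \(\B\) is
weakly group-theoretical in each of the three cases. In case (a) this is
Theorem~\ref{thm-solvable}. In case (b) it is Natale's theorem for
dimension \(p^aq^bd\) with \(d\) square-free \cite[Theorem~7.4]{Na14}. In
case (c), \(\B\) is a subcategory of a quotient of \(\C\). By
Proposition~\ref{prop-pointed}, \(\C_G\) is pointed.

It remains to apply the reconstruction results of Burciu and Dong for a
pointed \(\C_G\). For odd \(N\), \cite[Theorem~3.4]{BD} gives
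\(\C\simeq_\otimes\Rep(K)\). For \(N\) twice an odd integer,
\cite[Corollary~3.7]{BD} gives the two stated alternatives, and shows
that a fiber functor exists exactly when \(\mathcal Z_2(\C)\) has even
dimension.
\end{proof}

\subsection{Sharpness of the arithmetic conditions}

We use the gauging construction of \cite[Theorem~4.4]{BD} with other
metric groups. Nonpointed examples of dimension \(p^2q^2\) were studied
in \cite{BGH}.

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(i)}]
A nondegenerate category that is tensor equivalent to \(\Rep(K)\) is
pointed \cite[proof of Theorem~4.4]{BD}. Hence a nondegenerate
reconstructible category is pointed. Metric groups exist in every order.
So it is enough to find a solvable, nonpointed, nondegenerate category
whose dimension divides \(N\), and to multiply it by a pointed one.

If \(4\mid N\), take an Ising category. If \(p^5\mid N\) with \(p\) odd,
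take the category of \cite[Theorem~4.4]{BD}. Otherwise (A2) or (A3) fails
for odd primes \(p\) and \(q\). Choose a nondegenerate quadratic space
\((A,Q)\) over \(\F_p\) as follows:
\[
\begin{array}{lll}
 q\mid p-1: & A=\F_p^2, & Q(x,y)=xy;\\[2pt]
 q\mid p+1: & A=\F_{p^2}, & Q(x)=x^{p+1};\\[2pt]
 q\mid p^2+1: & A=\F_{p^4}, & Q(x)=\Tr_{\F_{p^2}/\F_p}(x^{p^2+1}).
\end{array}
\]
Its isometry group contains a cyclic subgroup of order \(p-1\), \(p+1\)
or \(p^2+1\), respectively, and so an element of order \(q\). By
\cite[Lemma~3.3]{BD}, this element defines a strict braided action of
\(\Z/q\) on the associated pointed category. Since
\(H^4(\Z/q,\CC^\times)=0\), the action can be gauged
\cite[Section~3 and Theorem~2]{CGPW}. The result is a solvable
nondegenerate category of dimension \(q^2|A|\), which divides \(N\). A
free orbit in \(A\) gives a simple object of dimension \(q\).
\end{proof}

\subsection{Applications to square-free dimension and Hopf algebras}

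\begin{proof}[Proof of Corollary~\ref{cor-squarefree}]
Let \(\A\) have square-free dimension \(N\). Its Drinfeld center
\(\C=\mathcal Z(\A)\) is nondegenerate of cube-free dimension \(N^2\), so
it is solvable by Theorem~\ref{thm-solvable}. Hence its quotient \(\A\)
is solvable.

Suppose that \(\A\) is integral, so that \(\C\) is integral too. Let
\(\Rep(H)\subseteq\C\) be maximal Tannakian with core \(\C(A,Q)\). Then
\(|A|=(N/|H|)^2\). The core is Witt equivalent to a Drinfeld center, so
\((A,Q)\) has a Lagrangian subgroup \cite[Section~5.3]{DMNO}. Suppose
that a prime \(p\) divides \(|A|\). Then \(p\nmid|H|\) and
\(|A_p|=p^2\), and \(A_p\) has one or two isotropic subgroups of order
\(p\). None is \(H\)-stable. So there are two, and some \(h\in H\)
exchanges them. Thus \(|H|\) is even, \(p\) is odd, and \(h\) acts on the
hyperbolic plane \(A_p\) as a reflection.

We count simple objects as in \cite[Section~3]{Yu}. The component of
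degree \(h\) in \(\C_H\) has dimension \(|A|\), and it has \(|A^h|\)
simple objects \cite[Lemma~10.7]{Kir}. The group \(A\) permutes them
transitively, so each has squared dimension \(|A|/|A^h|\). This number is
divisible by \(p\) exactly once, which contradicts the integrality of
\(\C_H\). Hence \(A=0\), and \(\Rep(H)\) is Lagrangian. Then
\(\C\simeq_{\br}\mathcal Z(\Vec_H^\omega)\) for some \(\omega\)
\cite[Theorem~4.5]{DGNOnil}, and \(\A\) is Morita equivalent to
\(\Vec_H^\omega\) \cite[Theorem~3.1]{ENO}.
\end{proof}

Quasitriangular Hopf algebras of square-free dimension are group algebras
\cite[Theorem~1.1]{BYZ}. In the semisimple case we obtain the following
statement for a larger set of dimensions.

\begin{corollary}
Let \(N\) be admissible, and suppose that \(N\) is cube-free or has at
most two repeated primes. Then every semisimple quasitriangular Hopf
algebra of dimension \(N\) is a Drinfeld twist of a group algebra.
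\end{corollary}
\begin{proof}
Its representation category has a fiber functor, so it is tensor
equivalent to \(\Rep(K)\) by Theorem~\ref{thm-main}. The transported
fiber functor on \(\Rep(K)\) comes from a twist of \(\CC K\)
\cite[Proposition~5.14.4]{EGNO}.
\end{proof}

\subsection{The remaining dimensions}\label{subsec-remaining}

The statement one would like is that every braided fusion category of
admissible dimension is reconstructible. We have not proved this when
\(N\) has at least three repeated primes and is not cube-free. Our method
uses \(p^3\nmid N\) in the proof of (D3) and throughout the analysis of
the principal block.

In such an admissible \(N\), all repeated primes are at least five, since
\(3\mid p^2-1\) for \(p>3\). The triples \(\{5,7,11\}\) and
\(\{5,7,13\}\) violate (A2), while \(\{5,7,17\}\) does not. So the least
open dimension is \(5^3\cdot7^2\cdot17^2\). By
Theorem~\ref{thm-main}(ii)(c), a counterexample in any open dimension
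would be an integral fusion category that is not weakly
group-theoretical. It would therefore answer Question~2 of \cite{ENO}.

\end{document}
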